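\documentstyle[prl,aps,preprint]{revtex}

\begin{document}
\title{\bf A Staircase of Liouville Exponents for Degenerate Zero Modes in a Random Gauge Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}

It is proved that Liouville scaling dimensions govern the zero energy states of two-dimensional Dirac electrons in a random gauge potential at any degeneracy, up to a full Landau level. We find the exponents of the joint moments of the $n$-particle densities for every $n$ and every disorder strength $b$. The termination point known for a single wave function is the first step of an infinite staircase, located at the Liouville charges $Q/2+k/2b$. For $b<1$ the moments are determined up to constant factors, logarithms included. In a Landau level the parabolic spectrum extends to all negative orders, which is false for a single state.

\end{abstract}

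The statistics of one critical wave function in a random gauge potential is by now well understood. Much less is known when the critical level is degenerate. This is the situation for Dirac electrons in a magnetic field, whose zero energy level is not broadened by gauge disorder \cite{ac}. The observables are then determinants of the projector onto the level. Their moments form the generalized multifractal spectrum classified by Gruzberg, Mirlin and Zirnbauer \cite{gmz}. The difficulty is that the zero modes must be orthogonalized with respect to a random weight, so that the inverse of a random matrix replaces a single normalization integral.

For one mode, Kogan, Mudry and Tsvelik \cite{kmt} related the moments $\langle|\psi|^{2q}\rangle$ to Liouville theory. They identified the parabolic spectrum of Ref.~\cite{ludwig} with the dimensions $\Delta(\alpha)=\alpha(Q-\alpha)$ at $\alpha=bq$. They excluded the macroscopic operators $\alpha>Q/2$, and asked how logarithmic operators are related to changes of the degeneracy. Freezing at $b=1$ was found in Refs.~\cite{freeze}. Fyodorov \cite{fyodorov} predicted, and Wong \cite{wong} proved, that the averaged exponent terminates at $\alpha=Q/2$. Cao {\it et al.} \cite{cao} derived logarithmic corrections with powers $1/2$ and $3/2$ from the Liouville operator expansion, and Baverez and Wong \cite{bw} proved the corresponding fusion asymptotics. For $b<1$ the parabola also fails below $q=-1/b^2$, where the moments of the normalization integral diverge in the continuum limit \cite{kahane,cao}. All these results concern one wave function.

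In this Letter we obtain the generalized spectrum for any number of zero modes. The exponents above are its case $n=1$. For $n>1$ the spectrum resumes after the termination point, and is then given by macroscopic operators. We use neither replicas nor analytic continuation. The radial decomposition of the field and the change of measure are borrowed from Refs.~\cite{dms,wong,bw}. What is new is the control of the orthogonalization, by two arguments from complex analysis.

We write the gauge potential as $A_\mu=\epsilon_{\mu\nu}\partial_\nu\Phi$, with
\begin{equation}
e^{-2\Phi(z)}=e^{2b\phi(z)}\,\omega(z/L).
\end{equation}
Here $\phi$ is the free field with action $(4\pi)^{-1}\int(\nabla\phi)^2$, smoothed on the unit scale. Precisely, let $\chi$ be the centered Gaussian field with covariance $-\ln|z-z'|+\ln_+|z|+\ln_+|z'|$. Let $\vartheta$ be a smooth radial probability density supported in $|z|\le1/10$, and put $\phi(z)=\vartheta*\chi(z)-\vartheta*\chi(0)$. Then
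\begin{equation}
\langle\phi(z)\phi(z')\rangle=g(z)+g(z')-g(z-z'),
\label{cov}
\end{equation}
where $g=\vartheta*\vartheta*\ln|\cdot|-{\rm const}$ is smooth and {\it subharmonic}, $g(0)=0$, and $g(z)=\ln(1+|z|)+O(1)$.

The function $\omega$ describes the nonrandom background. We consider three cases:
\begin{itemize}
\item $\omega(y)=(1+|y|^2)^{-F}$, a plane threaded by $F$ flux quanta;
\item $\omega(y)=e^{-|y|^2/2}$, a Landau level with magnetic length $L$;
\item $\omega(y)=1$ for $|y|<1$ and $0$ outside, a disk on whose edge the lower spinor component vanishes.
\end{itemize}
In all of them $\omega\le C(1+|y|)^{-2F}$, and in the last two $F$ may be taken as large as we wish. The upper component of a zero mode is $fe^{-\Phi}$, where $f$ is holomorphic and
\begin{equation}
\|f\|^2=\int{\rm d}^2z\,|f(z)|^2e^{2b\phi(z)}\omega(z/L)<\infty .
\end{equation}

Fix $n\ge1$. Let ${\cal H}$ be either the whole space of zero modes or its subspace of polynomials of degree less than $n$. The wave function of Ref.~\cite{kmt} corresponds to the second choice, with $n=1$ and $F=2(1+b^2)$. For $k<n$ put
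\begin{equation}
\lambda_k=\min\{\|f\|^2:\ f\in{\cal H},\ f=z^k+O(z^{k+1})\}.
\end{equation}
Let $P$ be the projector onto the modes in ${\cal H}$. When these modes are filled, the $l$-particle density is $\det[P(z_i,z_j)]_{i,j\le l}$. In an orthonormal basis ordered by the order of vanishing at the origin, the matrix of Taylor coefficients is triangular with diagonal $\lambda_k^{-1/2}$. Hence
\begin{equation}
D_l\equiv\lim_{z_i\to0}\frac{\det[P(z_i,z_j)]_{i,j\le l}}{\prod_{i<j}|z_i-z_j|^2}=\frac1{\lambda_0\cdots\lambda_{l-1}} .
\end{equation}
In particular $D_1$ is the local density. Following Ref.~\cite{gmz} we study
\begin{equation}
I(q)=\left\langle D_1^{q_0-q_1}D_2^{q_1-q_2}\cdots D_n^{q_{n-1}}\right\rangle=\left\langle\prod_{k<n}\lambda_k^{-q_k}\right\rangle .
\end{equation}

To state the result, let $Q=b+1/b$ for $b\le1$ and $Q=2$ for $b\ge1$, and define
\begin{equation}
\alpha_k=\frac Q2+\frac k{2b},\qquad T_k=\sum_{j\ge k}q_j,\qquad T_n=0 .
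\end{equation}
Let $m\ge0$ be the smallest index with $bT_{m+1}\le\alpha_m$, and put
\begin{equation}
\alpha=\min(bT_m,\alpha_m),\qquad u=bT_m-\alpha_m,\qquad v=\alpha_m-bT_{m+1},
\end{equation}
\begin{equation}
x=2\alpha^2+4b\sum_{k\ge m}q_k(\alpha_k-\alpha)
=2\alpha^2+4bT_m(\alpha_m-\alpha)+2\sum_{k>m}T_k .
\label{x}
\end{equation}
Note that $\alpha>\alpha_{m-1}$ if $m\geq1$. Set $\kappa=3/2$ if $u$ and $v$ are both positive, $\kappa=1/2$ if exactly one of them vanishes, and $\kappa=0$ otherwise.

{\it Suppose that $F>n-1+bQ$ and that one of the following holds:}
\begin{itemize}
\item[(a)] {\it all $q_k\ge0$;}
\item[(b)] {\it all $q_k\le0$, ${\cal H}$ is the whole space, and $F$ is large enough in terms of $b,n,q$ (as in the Landau level and the disk);}
\item[(c)] {\it the sample is the disk, ${\cal H}$ is the whole space, and no positive $q_k$ follows a negative one (this includes all real $q_0\ge q_1\ge\dots\ge q_{n-1}$).}
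\end{itemize}
{\it Then, as $L\to\infty$,}
\begin{equation}
I(q)\asymp L^{-x}(\ln L)^{-\kappa}\quad(b<1),\qquad I(q)=L^{-x+o(1)}\quad(b\ge1).
\label{main}
\end{equation}
The sign $\asymp$ means that the ratio lies between two positive constants. Constants $c,C$ below may depend on $b,n,q$ and the model, but never on $L$.

In all three cases Eq.~(\ref{x}) can also be written as
\begin{equation}
x=\min_a\Big\{2a^2+4b\sum_{k<n}q_k(\alpha_k-a)_+\Big\}.
\end{equation}
Indeed, the derivative for $\alpha_{k-1}<a<\alpha_k$ is $4(a-bT_k)$, which changes sign at $a=\alpha$. As the positive orders grow, $\alpha$ climbs a staircase with steps at $\alpha_0,\alpha_1,\dots$. For example, for the two-particle density $\langle D_2^q\rangle$ with $q>0$,
\begin{equation}
x-2q=\left\{\begin{array}{lll}
2\Delta(2bq), & bq<Q/4, & \kappa=0,\\
Q^2/2, & Q/4<bq<Q/2,\quad & \kappa=3/2,\\
2\Delta(bq), & Q/2<bq<\alpha_1, & \kappa=0,\\
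2\alpha_1^2-2q,\quad & \alpha_1<bq, & \kappa=3/2.
\end{array}\right.
\end{equation}

We now prove Eq.~(\ref{main}). The plan is to bound $\lambda_k$ on both sides by functionals of one random walk, and then to average over the walk. Negative orders will need a separate argument.

Let $S_j$, $j\ge0$, be the average of $\chi$ over the circle $|z|=e^j$. Since $\langle\chi(z)S_j\rangle=\min(\ln_+|z|,j)$, this is a random walk with $S_0=0$ and independent standard Gaussian steps $\xi_j=S_j-S_{j-1}$. We put $\xi_0=0$. Write $\phi=\bar\phi+\eta$, where $\bar\phi=\langle\phi\,|\,S\rangle$. Thus $\bar\phi$ is the interpolation of the $S_j$, linear in $\ln_+|z|$, smoothed with $\vartheta$. The field $\eta$ is independent of $S$. Subtracting the covariance of $\bar\phi$ from Eq.~(\ref{cov}) gives
\begin{equation}
\langle\eta(z)\eta(z')\rangle=\ln\frac{1+\max(|z|,|z'|)}{1+|z-z'|}+O(1).
\label{eta}
\end{equation}
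Let $t$ be the integer part of $\ln L$, and define
\begin{equation}
c_k=4b\alpha_k=2bQ+2k,\qquad X_k(j)=2bS_j+c_kj-2F(j-t)_+ .
\end{equation}

Our first estimate says that no zero mode can avoid the weight of an annulus. If $f_{(k)}$ is the coefficient of $z^k$ in $f$, then for $0\le j\le t$
\begin{equation}
\|f\|^2\ge|f_{(k)}|^2\,Y_j\,e^{X_k(j)-2b|\xi_j|}.
\label{low}
\end{equation}
Here $Y_j$ depends only on $\eta$, and for any prescribed $p>0$ it can be chosen so that
\begin{equation}
\langle Y_j^{-p}\rangle\le C\quad(b<1),\qquad \langle Y_j^{-p}\rangle\le C_\epsilon e^{\epsilon j}\quad(b\ge1,\ \mbox{any }\epsilon>0).
\label{Y}
\end{equation}

To see this, take the annulus $A_j=\{0.5<e^{-j}|z|<0.9\}$. On it $\bar\phi$ lies between $S_{j-1}$ and $S_j$ (it vanishes for $j=0$). Put ${\rm d}\mu_j=e^{-c_0j}e^{2b\eta}{\rm d}^2z$. We claim that for every disk $B\subset A_j$ of radius $R=\rho e^j$
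\begin{equation}
\langle\mu_j(B)^{-p}\rangle\le C\rho^{-K},
\label{ball}
\end{equation}
with $K=K(p,b)$, and with an extra factor $C_\epsilon e^{\epsilon j}$ when $b\ge1$.

If $R$ is less than a fixed constant, then $e^j\le C/\rho$ and Eq.~(\ref{ball}) follows from Jensen's inequality over $B$. Otherwise the covariance (\ref{eta}) in $B$ is $\ln(1/\rho)+\ln[R/(1+|z-z'|)]+O(1)$. Kahane's inequality \cite{kahane} states that the mean of a convex function of $\int e^{2b\eta-2b^2\langle\eta^2\rangle}$ does not decrease when the covariance is increased pointwise. At the cost of a constant factor we may therefore replace $\eta$ by ${\cal N}+G$. Here ${\cal N}$ is a Gaussian constant of variance $\ln(1/\rho)+C$, and $G$ is any independent field with covariance $\ln[R/(1+|z-z'|)]+O(1)$. The constant ${\cal N}$ contributes a power of $\rho$. For $b<1$, the negative moments of $R^{-2-2b^2}\int_Be^{2bG}$ are bounded uniformly in $R$ \cite{rv,wong}. Since $c_0=2+2b^2$, this gives Eq.~(\ref{ball}).

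For $b\ge1$, first bound $\int_B$ from below by an average of sums over translates of a lattice box of side comparable to $R$. By Jensen's inequality it suffices to treat one such sum. We may then take for $G$ the lattice free field in the central part of a larger box. Its maximum there is below $(2-\epsilon)\ln R$ with probability at most $\exp(-c_\epsilon\ln^2R)$ \cite{bdg}. By the Schwarz inequality, $\langle e^{-2bp\max G}\rangle\le C_\epsilon R^{-2bp(2-\epsilon)}$. Since now $c_0=4b$, Eq.~(\ref{ball}) follows again.

Choose $\nu>(K+2)/p$ and put $Y_j'=\inf_B\rho^{-\nu}\mu_j(B)$, the infimum being over all disks in $A_j$. Each such disk contains a disk of comparable radius $2^{-i}e^j$ centered on the grid of the same spacing. There are $O(2^{2i})$ of these for each $i$. Summing Eq.~(\ref{ball}) over them shows that $Y_j'$ satisfies Eq.~(\ref{Y}).

Now let $d(z)=e^{-j}{\rm dist}(z,\partial A_j)$, and let $z_0$ maximize $d^\nu|f|^2$ in $A_j$. Within the distance $e^jd(z_0)/2$ from $z_0$ we have $|f|^2\le2^\nu|f(z_0)|^2$. Cauchy's estimate for $f'$ then gives $|f|\ge|f(z_0)|/2$ within the distance $ce^jd(z_0)$. Hence
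\begin{equation}
\int_{A_j}|f|^2{\rm d}\mu_j\ge cY_j'\,d(z_0)^\nu|f(z_0)|^2\ge cY_j'\max_{|z|=0.7e^j}|f|^2\ge cY_j'\,e^{2kj}|f_{(k)}|^2 .
\end{equation}
This proves Eq.~(\ref{low}), with $Y_j=cY_j'$.

The opposite estimate comes from trial functions. To cover both phases, put $r=2\min(1,1/b)$ and $\beta=rb$, so that $rc_k/2=2+\beta^2/2+kr$. Let $\phi^*(z)=\max_{|y-z|\le2}\phi(y)$. For any polynomial $f$ with $f(0)=1$ and $z^kf\in{\cal H}$,
\begin{equation}
\lambda_k\le C\Lambda(f)^{2/r},\qquad \Lambda(f)=\int{\rm d}^2z\,|f|^re^{\beta\phi^*}h,\qquad h(z)=\frac{(1+|z|)^{kr}}{(1+|z|/L)^{rF}} .
\label{trial}
\end{equation}
Indeed, split $\|z^kf\|^2$ into unit squares. Since $|f|^r$ is subharmonic, its maximum on a square is at most $C$ times its integral over the $1/2$-neighborhood of the square. It remains to use $(\sum a_i)^{r/2}\le\sum a_i^{r/2}$.

Replacing $\phi$ by $\phi^*$ costs only a constant in Gaussian averages. Let $G$ be a linear functional of the field whose covariances with the increments $\phi(y)-\phi(z_i)$, $|y-z_i|\le2$, are bounded. Then
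\begin{equation}
\Big\langle e^G\prod_{i=1}^Ne^{\beta[\phi^*(z_i)-\phi(z_i)]}\Big\rangle\le C_N\,e^{\langle G^2\rangle/2}.
\label{sup}
\end{equation}
The reason is that the weight $e^G$ shifts these increments by bounded amounts. Their maxima have uniform Gaussian tails because $g(z)\le C|z|^2$, and H\"older's inequality separates the $N$ factors. The same holds for $\eta$, whose increments have smaller variances.

Now take $f=1$. Equations (\ref{eta}) and (\ref{sup}) give $\langle e^{\beta\eta^*(z)}\rangle\le C(1+|z|)^{\beta^2/2}$. For $1+|z|\asymp e^j$, the value $\bar\phi^*(z)$ is at most the largest of a bounded number of neighboring $S_i$. Therefore
\begin{equation}
\langle\Lambda(1)\,|\,S\rangle\le C\sum_{j\ge0}e^{rX_k(j)/2}.
\label{first}
\end{equation}
The sum converges almost surely, since $2F>c_k$. By Jensen's inequality, for any $0<\delta\le r/2$,
\begin{equation}
\langle\ln\lambda_k\,|\,S\rangle\le C+\frac1\delta\ln\sum_{j\ge0}e^{\delta X_k(j)} .
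\label{up}
\end{equation}

We turn to the average over the walk. Let $\langle\cdots\rangle_\alpha$ denote the average in which $\xi_1,\dots,\xi_t$ have mean $-2\alpha$. Then $W_j=S_j+2\alpha j$ is a standard walk, and for $j\le t$
\begin{equation}
X_k(j)=2bW_j+4b(\alpha_k-\alpha)j .
\end{equation}
The density of the old measure with respect to the new one is $\exp(2\alpha W_t-2\alpha^2t)$. Split $q_k=q_k'+q_k''$, with $q_k''=0$ for $k<m$, $q_k'=0$ for $k>m$, and $q_m'=u_+/b$. In cases (a)--(c) all $q_k'\ge0$, and $b\sum q_k''=\alpha$. If $u\geq0$, then $\alpha=\alpha_m$ and $q_m''=v/b$. We obtain the identity
\begin{equation}
I(q)=e^{-xt}\Big\langle\exp\Big(-\sum_k\big\{q_k'\ln\lambda_k+q_k''[\ln\lambda_k-X_k(t)]\big\}\Big)\Big\rangle_\alpha .
\label{tilt}
\end{equation}
We must show that the last average is of order $t^{-\kappa}$.

We shall use the ballot estimates \cite{ballot}. For a standard Gaussian walk $V$ started at $y\ge0$, and for $y'\ge0$,
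\begin{eqnarray}
{\rm Prob}(V_1,\dots,V_l\ge0)&\le& C(1+y)(1+l)^{-1/2},\nonumber\\
{\rm Prob}(V_1,\dots,V_l\ge0,\ y'\le V_l\le y'+1)&\le& C(1+y)(1+y')(1+l)^{-3/2}.
\label{ballot}
\end{eqnarray}
For $y=y'=0$ both bounds give the exact order. For a walk started at $0$ define $a_0(s)=1$ and
\begin{equation}
a_l(s)=\left\langle e^{-sV_l+C|V_1|+C|V_l-V_{l-1}|};\ V_1,\dots,V_l\ge0\right\rangle .
\end{equation}
Condition on the first step, and integrate over the last one with its constraint dropped. Equation (\ref{ballot}) then gives
\begin{equation}
a_l(0)\le C(1+l)^{-1/2},\qquad a_l(s)\le C_s(1+l)^{-3/2}\quad(s>0).
\label{al}
\end{equation}

Consider the {\it upper bound in case (a)}. Insert Eq.~(\ref{low}) into Eq.~(\ref{tilt}), with $j=0$ for $k<m$ and $j=t$ for $k>m$. If $u<0$, use $j=t$ also for $k=m$. By Eq.~(\ref{Y}) and H\"older's inequality the average is at most $C\langle e^{C|\xi_t|}\rangle_\alpha\le C$.

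If $u\ge0$, use for $k=m$ the time $J$ at which $W_j$, $0\le j\le t$, is largest. This is allowed because the $Y_j$ are independent of the walk. Given the value of $J$, the two walks $W_J-W_{J-i}$ and $W_J-W_{J+i}$ stay nonnegative, and apart from this constraint they are independent. The average is thus at most
\begin{equation}
C\left\langle e^{-2uW_J-2v(W_J-W_t)+C|\xi_J|+C|\xi_t|}\right\rangle_\alpha\le C\sum_{j=0}^ta_j(2u)\,a_{t-j}(2v)\le Ct^{-\kappa}.
\end{equation}
For $b\ge1$ these bounds acquire the factor $C_\epsilon e^{\epsilon t}$.

The {\it lower bound} can be proved in all three cases at once. Restrict the average in Eq.~(\ref{tilt}) to the event
\begin{equation}
{\cal A}=\left\{\begin{array}{ll}
\{W_j\le0\ \mbox{for all}\ j\le t,\ W_t\ge-1\},\quad & u>0,\ v>0,\\
\{W_j\le0\ \mbox{for all}\ j\le t\}, & u>0,\ v=0,\\
\{W_j\le W_t\ \mbox{for all}\ j\le t\}, & u=0,\ v>0,
\end{array}\right.
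\end{equation}
with no restriction when $\kappa=0$. Its probability is of order $t^{-\kappa}$. By Jensen's inequality it suffices to bound from above the conditional mean, given ${\cal A}$, of the sum in Eq.~(\ref{tilt}).

For a term with $q_k''<0$, Eq.~(\ref{low}) gives $\ln\lambda_k-X_k(t)\ge\ln Y_t-2b|\xi_t|$. The conditional mean of $|\xi_t|$ is bounded by Eq.~(\ref{al}). That of $-\ln Y_t$ is at most $C$ for $b<1$, and at most $C_\epsilon+\epsilon t$ for $b\geq 1$.

For the terms with positive coefficients we use Eq.~(\ref{up}) and Jensen's inequality again. It is enough to show, for small $\delta$, that
\begin{equation}
\sum_{j\ge0}\left\langle e^{\delta[X_k(j)-X_k(j_0)]}\,|\,{\cal A}\right\rangle_\alpha\le C,
\label{sum}
\end{equation}
with $j_0=0$ if $q_k'>0$ and $j_0=t$ if $q_k''>0$. Beyond $j=t$ the steps of $X_k$ are independent of the past and have negative mean $c_k-2F$. That part of the sum is therefore at most a constant times the term $j=t$. For $j\le t$, put $s=2b\delta$. For each of our events and $j_0=0$ or $t$,
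\begin{equation}
\left\langle e^{s(W_j-W_{j_0})}\,|\,{\cal A}\right\rangle_\alpha\le C(1+|j-j_0|)^{1/2}e^{s^2|j-j_0|/2}.
\label{cond}
\end{equation}
Indeed, either ${\cal A}$ forces $W_j-W_{j_0}\le1$, or we may drop the constraints between $j$ and $j_0$ and use the first line of Eq.~(\ref{ballot}). If $\alpha_k\ne\alpha$, the drift of $X_k$ supplies the factor $e^{-4b\delta|\alpha_k-\alpha||j-j_0|}$. For small $\delta$ it dominates the right-hand side of Eq.~(\ref{cond}), and Eq.~(\ref{sum}) follows.

There remains $k=m$ with $u\ge0$. If $u>0$, the Markov property at time $j$ and Eq.~(\ref{ballot}) give
\begin{equation}
\langle e^{sW_j};{\cal A}\rangle_\alpha\le C(1+j)^{-3/2}(1+t-j)^{-\kappa}.
\end{equation}
The sum over $j$ is $O(t^{-\kappa})$, which proves Eq.~(\ref{sum}) for $j_0=0$. If also $v>0$, then $|W_t|\le1$ and the same follows for $j_0=t$. The case $u=0<v$ is the time reversal of $v=0<u$. For $u=v=0$ we have $q_m=0$ and there is nothing to prove. This completes the lower bound.

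We come to the {\it upper bound in case (b)}. Here the trial function $f=1$ is inadequate, because high moments of its norm are dominated by peaks of the weight. A degenerate level can place nodes on these peaks. The nodes are supplied by the Ohsawa--Takegoshi extension theorem, in the following form \cite{ot}. For every subharmonic $\Psi$ on the plane with $\Psi(0)>-\infty$, there is an entire $f$ with $f(0)=1$ such that
\begin{equation}
\int\frac{{\rm d}^2z}{(1+|z|/L)^6}\,|f(z)|^re^{-\Psi(z)}\le CL^2e^{-\Psi(0)},
\label{OT}
\end{equation}
where $C$ is {\it independent of} $\Psi$. The theorem itself is the case $r=2$. For $r<2$, apply it to $2\Psi/r$ and use H\"older's inequality.

Let $\Lambda=\inf\Lambda(f)$ over polynomials with $f(0)=1$. Given $p>0$, let $N$ be the smallest integer not less than $p$, and put $\sigma=N-p<1$. Let $f_i$ be any such polynomials which depend only on the points $z_1,\dots,z_{i-1}$. Integrating in the order $z_N,\dots,z_1$, we see that
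\begin{equation}
\Lambda^N\le\int\prod_{i=1}^N{\rm d}^2z_i\,|f_i(z_i)|^re^{\beta\phi^*(z_i)}h(z_i).
\end{equation}
Multiply by $e^{-\sigma\beta S_t}$ and average. We use Eqs.~(\ref{cov}) and (\ref{sup}), together with $\langle\phi(z)S_t\rangle=\min(g(z),t)+O(1)$. The result is
\begin{equation}
\langle e^{-\sigma\beta S_t}\Lambda^N\rangle\le Ce^{\beta^2\sigma^2t/2}\int\prod_{i=1}^N{\rm d}^2z_i\,|f_i(z_i)|^re^{-\Psi_i(z_i)}\,e^{\beta^2[Ng(z_i)-\sigma\min(g(z_i),t)]}h(z_i),
\label{wick}
\end{equation}
where $\Psi_i(z)=\beta^2\sum_{j<i}g(z-z_j)$. The contractions responsible for the divergent moments have been collected into the $\Psi_i$, and these functions are subharmonic. We may therefore choose $f_i$ to satisfy Eq.~(\ref{OT}) with $\Psi=\Psi_i$ \cite{note}.

Integrate again in the order $z_N,\dots,z_1$. The integral over $z_i$ will produce the factor $e^{-\Psi_i(0)}=\prod_{j<i}e^{-\beta^2g(z_j)}$. When its turn comes, $z_i$ has thus received $N-i$ such factors, and its weight is
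\begin{equation}
e^{\beta^2[ig(z_i)-\sigma\min(g(z_i),t)]}h(z_i)\le CL^{kr+\beta^2(i-\sigma)}(1+|z_i|/L)^{-6}.
\end{equation}
This inequality holds because $i>\sigma$, provided $rF\ge6+kr+\beta^2N$. So Eq.~(\ref{OT}) applies at every step. Collecting the powers of $L$, we find
\begin{equation}
\langle e^{-\sigma\beta S_t}\Lambda^N\rangle\le CL^{Nrc_k/2+\beta^2p^2/2}.
\end{equation}
By H\"older's inequality,
\begin{equation}
\langle\Lambda^p\rangle\le\langle e^{p\beta S_t}\rangle^{\sigma/N}\langle e^{-\sigma\beta S_t}\Lambda^N\rangle^{p/N}\le CL^{prc_k/2+\beta^2p^2/2}.
\end{equation}
Take $p=2|T_0|/r$. Equation (\ref{trial}) gives $\langle\lambda_k^{|T_0|}\rangle\le CL^{|T_0|c_k+2b^2T_0^2}$. A last application of H\"older's inequality, with the exponents $T_0/q_k$, yields
\begin{equation}
I(q)\le CL^{\sum_k|q_k|c_k+2b^2T_0^2}=CL^{-x},
\end{equation}
since in case (b) we have $m=0$, $\alpha=bT_0$ and $\kappa=0$.

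The {\it upper bound in case (c)} reduces to the previous two. In the disk, multiplication by $z$ shows that $\lambda_k\le L^2\lambda_{k-1}$. Moreover,
\begin{equation}
\prod_k\lambda_k^{-q_k}=\lambda_0^{-T_0}\prod_{k\ge1}(\lambda_k/\lambda_{k-1})^{-T_k}.
\end{equation}
Hence a negative $T_k$ with $k\ge1$ may be replaced by zero at the cost of a factor $L^{2|T_k|}$. Make all these replacements. By the assumption on the signs, the new sequence belongs to case (a) if $T_0\ge0$ and to case (b) otherwise. The quantities $m$, $T_m$, $\alpha$ and $\kappa$ are unchanged. By the second form of Eq.~(\ref{x}), the exponent increases by exactly the sum of the $2|T_k|$, which compensates the cost. This finishes the proof of Eq.~(\ref{main}).

Let us interpret the result. In terms of Liouville dimensions, Eq.~(\ref{x}) reads
\begin{equation}
x=2\Delta(\alpha)+2\sum_kk\,q_k'' .
\end{equation}
For $n=1$, $b<1$ and $bq<Q/2$ this gives $x-2=2(q-1)(1-b^2q)$, the exponent of Ref.~\cite{kmt}. In the Landau level and in the disk we have shown that it holds for all negative $q$. Whenever $m\ge1$ the charge $\alpha$ exceeds $Q/2$. The macroscopic dimensions, which do not appear for one wave function, are thus realized by the many-particle densities.

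The positions of the steps have a simple meaning. Consider the plane with flux $F$, where $F-bQ$ is not an integer. Almost surely,
\begin{equation}
\mbox{number of zero modes}=\#\{k\ge0:\ k+bQ<F\}.
\label{count}
\end{equation}
Indeed, $z^k$ is normalizable for $c_k<2F$ by Eq.~(\ref{first}). In this geometry the proof of Eq.~(\ref{low}) applies to all $j$. If $c_k>2F$, then $X_k(j)$ grows linearly, while $-\ln Y_j$ and $|\xi_j|$ are at most $o(j)$ by Eq.~(\ref{Y}) and the Borel--Cantelli lemma. So $f_{(k)}=0$ for every normalizable $f$.

Equation (\ref{count}) is the Aharonov--Casher count \cite{ac} with $1$ replaced by $bQ$. Its case $k=0$ is the Seiberg bound \cite{seiberg}. The drift of the walk in Eq.~(\ref{tilt}) acts as a flux $2b\alpha$, which binds the $k$-th mode precisely when $\alpha>\alpha_k$. Logarithms occur in Eq.~(\ref{main}) only at $\alpha=\alpha_k$, where one more mode is at its binding threshold. For these observables, this is a precise link between logarithms and changes of degeneracy, of the kind asked for in Ref.~\cite{kmt}.

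We can also find the probability that $n$ states are prelocalized at the same point. For $b<1$ and any sufficiently small fixed $\delta>0$,
\begin{equation}
{\rm Prob}(D_n\ge\delta)\asymp L^{-[Q+(n-1)/b]^2/2}(\ln L)^{-3/2}.
\label{prob}
\end{equation}
By Eq.~(\ref{main}), every moment $\langle D_n^q\rangle$ with $bq>\alpha_{n-1}$ is of the order of the right-hand side. The upper bound is then Markov's inequality. For the lower bound, the event $D_n<\delta$ contributes at most $\delta^q\langle D_n^q\rangle$ to $\langle D_n^{2q}\rangle$, which is less than one half of it for small $\delta$. The Schwarz inequality with $\langle D_n^{4q}\rangle$ completes the argument. In the Landau level the densities $D_l$ are stationary functionals of an ergodic field. There Eqs.~(\ref{main}) and (\ref{prob}) also describe spatial averages in almost every infinite sample.

We have not determined the amplitudes in Eq.~(\ref{main}), nor the logarithmic factors for $b\ge1$. Orders of mixed sign have been treated only in the disk, and only when the positive ones come first. It would also be interesting to know whether a similar staircase appears in the crossover regime of ordinary disordered conductors, about which nothing is proved here.

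\begin{thebibliography}{99}
\bibitem{note} Take for $f_i$ the minimizer of the quadratic form ($r=2$, weight $2\Psi_i/r$) subject to $f_i(0)=1$. Since $\Psi_i=\beta^2(i-1)\ln(1+|z|)+O(1)$, locally uniformly in the $z_j$, the entire functions of finite norm form a fixed finite-dimensional space of polynomials. Hence $f_i$ is a polynomial which depends continuously on $z_1,\dots,z_{i-1}$.
\end{thebibliography}

\end{document}
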